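# A short proof that LexDFS cocomparability orderings can be computed in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köhler and Mouatadid proved that a LexDFS cocomparability ordering of a cocomparability graph can be computed in linear time, and that the same holds for LexDFS⁺(σ) when σ is a cocomparability ordering. We give a much shorter proof of both statements. The search itself runs in rounds, each of which visits a clique, and the edges of that clique pay for sorting its labels naively. The proof needs no partition refinement, no bucket structure and no four-point characterization of LexDFS.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph, not necessarily connected, with $n$ vertices and $m$ edges, given by adjacency lists. We write $N[u]$ for the set consisting of $u$ and its neighbours. Running times are worst-case, in the usual RAM model.

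An ordering $\sigma=(v_1,\dots,v_n)$ of $V$ is a *cocomparability ordering* if, for all $i<j<k$,
$$v_iv_j\notin E\ \text{ and }\ v_jv_k\notin E\quad\Longrightarrow\quad v_iv_k\notin E .$$
The graphs with such an ordering are the *cocomparability graphs*, that is, the complements of transitively orientable graphs.

*Lexicographic depth first search* (LexDFS), due to Corneil and Krueger [5], starts with an empty label on every vertex. At step $t=1,\dots,n$ it visits an unvisited vertex with lexicographically largest label, and prepends $t$ to the labels of that vertex's unvisited neighbours. A proper prefix of a label counts as smaller than the label. The order of the visits is a *LexDFS ordering*. If every tie is broken in favour of the vertex rightmost in $\sigma$, the resulting ordering is called LexDFS⁺(σ).

**Theorem** (Köhler and Mouatadid [6, Theorem 2 and Proposition 1]).

1. *If σ is a cocomparability ordering of $G$, then* LexDFS⁺(σ) *is a cocomparability ordering, and it can be computed from $G$ and σ in $O(n+m)$ time.*
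2. *Given a cocomparability graph, an ordering that is both a LexDFS ordering and a cocomparability ordering can be computed in $O(n+m)$ time.*

We prove part 1 from the definitions. Part 2 also needs an initial ordering σ, which we obtain exactly as [6] does.

**Fact** (McConnell and Spinrad [8]). *Given a cocomparability graph, a cocomparability ordering of it can be computed in $O(n+m)$ time.*

This is the only outside result we use. It does not concern LexDFS, and it is implied by part 2, so every proof of part 2 must cite or reprove it.

### Previous work

Corneil, Dalton and Habib [4] proved that LexDFS⁺ preserves cocomparability orderings. They used this to find minimum path covers, and asked for a linear-time implementation.

For general graphs, Krueger [7] implemented LexDFS in $O(\min\{n^2,\,n+m\log n\})$ time, and Spinrad announced that $\log n$ can be replaced by $\log\log n$ (see [1, 6]). Beisegel, Köhler, Scheffler and Strehler [1] achieved linear time on chordal graphs. None of these results implies the Theorem.

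The only earlier proof of the Theorem that I know is the one in [6]. It splits the associated partial order into layers and orders each layer by a backward partition refinement. It then shows, by a minimal counterexample and a case analysis, that the output satisfies the four-point characterization of LexDFS from [5]. A further argument treats the tie-breaking rule.

### What is new

The statement is that of [6]. The contribution is a simpler proof and implementation, based on three changes.

| Task | In [6] | Here |
|---|---|---|
| Prove that the output is LexDFS⁺(σ) | Four lemmas, the four-point theorem, a case analysis and a separate tie-breaking argument | Two label comparisons show that the search itself visits one layer at a time |
| Find the next layer | Doubly linked buckets, with vertices moved as their counters change | Scan one adjacency list |
| Order a layer | Partition refinement, with pivot stacks and re-sorted, cross-linked adjacency lists | Sort the ordinary LexDFS labels by a naive quadratic method |

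Several ingredients are borrowed, and all of them are proved below. The layers, the fact that they are cliques, and the idea of recognizing them by counting non-neighbours come from [6]. Case 2 in the proof of Lemma 1 is essentially the Flipping Lemma of [4]. Numbering a partial order lexicographically, level by level, goes back to Coffman and Graham [3] and Sethi [9]. The sort in Lemma 2 is a crude form of multikey quicksort [2].

## 2. The search runs in rounds

Fix a cocomparability ordering $\sigma=(v_1,\dots,v_n)$. "The search" means LexDFS⁺(σ).

**Labels.** To build the tie-breaking rule into the labels, start $v_i$ with the one-entry label $(i-n)$ instead of the empty label. These *initial numbers* are smaller than all step numbers. They therefore change no strict comparison, and they resolve each tie in favour of the rightmost vertex.

The label $\ell(w)$ of an unvisited vertex $w$ is now a decreasing sequence. It lists the step numbers of the visited neighbours of $w$, followed by the initial number of $w$. No label is a prefix of another, since the initial numbers are distinct.

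Say that $b$ *beats* $w$ if $\ell(b)$ is lexicographically larger than $\ell(w)$. Equivalently, the largest number that occurs in exactly one of the two labels occurs in $\ell(b)$.

**The partial order.** Write $x\prec y$, and call $x$ a *predecessor* of $y$, if $xy\notin E$ and $x$ lies to the **right** of $y$ in σ. The definition of a cocomparability ordering says precisely that $\prec$ is transitive. Two distinct vertices are non-adjacent if and only if one is a predecessor of the other. Let $p(w)$ be the number of predecessors of $w$.

A set of vertices is *closed* if it contains all predecessors of its members. Whenever the visited set is closed, an unvisited vertex cannot be a predecessor of a visited one, so

$$\text{every visited non-neighbour of an unvisited vertex } w \text{ is a predecessor of } w. \tag{$*$}$$

An unvisited vertex is *ready* if all its predecessors are visited. Visiting a ready vertex keeps the visited set closed.

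**Lemma 1.** *Suppose that after $t<n$ steps of the search the visited set $S$ is closed. Let $B$ be the set of vertices that are ready at this moment, and let $u$ be the rightmost unvisited vertex in σ. Then:*

- **(a)** *$B$ is a clique containing $u$.*
- **(b)** *An unvisited vertex $w$ lies in $B$ if and only if $|\ell(w)|+p(w)=t+1$.*
- **(c)** *The next $|B|$ steps visit the vertices of $B$, in decreasing order of their present labels.*

*Proof.* (a) No ready vertex is a predecessor of another, so $B$ is a clique. The predecessors of $u$ lie to its right, so they are visited and $u\in B$.

(b) The vertex $w$ has $|\ell(w)|-1$ visited neighbours, and hence $t+1-|\ell(w)|$ visited non-neighbours. By $(*)$ these non-neighbours are exactly its visited predecessors. So $w$ is ready if and only if their number is $p(w)$.

(c) Suppose inductively that since step $t$ the search has visited a proper subset $A$ of $B$, possibly empty, and nothing else. The visited set $S\cup A$ is closed. Since $B$ is a clique, every vertex of $B\setminus A$ has had the same numbers $t+|A|,\dots,t+1$ prepended to its label. The relative order of these labels is therefore unchanged.

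It remains to show that no vertex $w\notin S\cup B$ is visited next. Such a $w$ has a predecessor outside $S$. Let $b$ be the rightmost one. By transitivity, all predecessors of $b$ lie in $S$, so $b\in B$.

*Case 1: $b\in A$.* The label of $w$ lacks the step number of $b$. The label of any vertex of $B\setminus A$ contains that number and every larger number used so far. So that vertex beats $w$.

*Case 2: $b\notin A$.* By $(*)$, every visited non-neighbour $x$ of $b$ satisfies $x\prec b\prec w$, so it is also a non-neighbour of $w$. Thus every step number in $\ell(w)$ occurs in $\ell(b)$. Moreover, $b$ has the larger initial number, since it lies to the right of $w$. So $b$ beats $w$. ∎

## 3. A naive sort

**Lemma 2.** *Given $k\ge1$ integer sequences of total length $L$, stored as linked lists, with none a prefix of another, we can find their decreasing lexicographic order in $O(L+k^2)$ time.*

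*Proof.* If there is only one sequence, output its name. Otherwise no sequence is empty. Let $X$ consist of the sequences whose first entry is largest, and let $Y$ consist of the rest. Delete the first entry of each sequence in $X$. Recurse on $X$, and then on $Y$ if it is nonempty. Within each of the two groups it is still true that no sequence is a prefix of another, and the names are output in the required order.

Apart from its recursive calls, a call takes constant time per sequence involved. In every call except its last, a sequence either loses an entry or passes to a strictly smaller group. A sequence of length $\lambda$ therefore takes part in at most $\lambda+k$ calls. Summing over the sequences gives $O(L+k^2)$. ∎

## 4. Proof of the Theorem

Store each label as a linked list together with its length. Initialize the labels and set $t=0$. Compute each $p(v_i)$ as $n-i$ minus the number of neighbours of $v_i$ to its right. This takes $O(n+m)$ time. Then run the following algorithm.

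> For $u=v_n,v_{n-1},\dots,v_1$ in turn, if $u$ is unvisited, perform one *round*:
>
> 1. Let $B$ be the set of unvisited $w\in N[u]$ with $|\ell(w)|+p(w)=t+1$.
> 2. Sort $B$ by decreasing label, applying Lemma 2 to copies of the labels.
> 3. For each $w\in B$ in this order: increase $t$ by one, visit $w$, and prepend $t$ to the labels of the unvisited neighbours of $w$.

**The output is LexDFS⁺(σ).** We claim that at the start of each round the algorithm has reproduced the first $t$ steps of the search, the visited set is closed, and $u$ is the rightmost unvisited vertex. This holds for the first round. If it holds for some round, then line 1 finds exactly the ready vertices, by Lemma 1(a) and (b). Lines 2 and 3 reproduce the next $|B|$ steps, by Lemma 1(c). Afterwards the visited set is still closed and contains $u$. So the claim persists, and when the loop ends all $n$ steps have been reproduced.

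**The output is a cocomparability ordering.** Every vertex is visited after all its predecessors. So if $x,y,z$ are visited in this order and $xy,yz\notin E$, then $x\prec y\prec z$. Hence $x\prec z$, and $xz\notin E$.

**The running time is linear.** Consider one round, and put
$$D=\sum_{w\in B}(1+\deg w).$$
Line 1 takes $O(1+\deg u)$ time, which is $O(D)$ because $u\in B$. In line 2 the labels have total length at most $D$. Since $B$ is a clique, $|B|\le 1+\deg w$ for every $w\in B$, so also $|B|^2\le D$. By Lemma 2, line 2 takes $O(D)$ time. Line 3 scans the adjacency lists of the vertices of $B$, again in $O(D)$ time. The sets $B$ partition $V$, so the values of $D$ over all rounds sum to $n+2m$.

This proves part 1. For part 2, compute σ by the Fact and apply part 1. ∎

## References

[1] J. Beisegel, E. Köhler, R. Scheffler and M. Strehler. Linear time LexDFS on chordal graphs. *Proc. ESA 2020*. arXiv:2005.03523.

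[2] J. L. Bentley and R. Sedgewick. Fast algorithms for sorting and searching strings. *Proc. SODA 1997*, 360–369.

[3] E. G. Coffman, Jr. and R. L. Graham. Optimal scheduling for two-processor systems. *Acta Informatica* 1 (1972), 200–213.

[4] D. G. Corneil, B. Dalton and M. Habib. LDFS-based certifying algorithm for the minimum path cover problem on cocomparability graphs. *SIAM J. Comput.* 42 (2013), 792–807.

[5] D. G. Corneil and R. M. Krueger. A unified view of graph searching. *SIAM J. Discrete Math.* 22 (2008), 1259–1276.

[6] E. Köhler and L. Mouatadid. Linear time LexDFS on cocomparability graphs. *Proc. SWAT 2014*. arXiv:1404.5996. Statement numbers refer to the arXiv version.

[7] R. M. Krueger. *Graph Searching*. PhD thesis, University of Toronto, 2005.

[8] R. M. McConnell and J. P. Spinrad. Modular decomposition and transitive orientation. *Discrete Math.* 201 (1999), 189–241.

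[9] R. Sethi. Scheduling graphs on two processors. *SIAM J. Comput.* 5 (1976), 73–82.
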